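\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,theorem,latexsym}
\theoremheaderfont{\bf}
\theorembodyfont{\sl}
\newtheorem{theo}{Theorem}[section]
{\theorembodyfont{\rm} \newtheorem{defi}[theo]{Definition}}
{\theorembodyfont{\rm} \newtheorem{exa}[theo]{Example}}
{\theorembodyfont{\rm} \newtheorem{rem}[theo]{Remark}}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{conj}[theo]{Conjecture}
\newtheorem{lemma}[theo]{Lemma}
\newenvironment{proof}{{\sc Proof:}}{\mbox{}\hfill$\Box$\par\medskip}
\numberwithin{equation}{section}
\newcommand{\F}{{\mathbb F}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\Azs}{A[z;\sigma]}
\newcommand{\ve}[1]{\varepsilon^{(#1)}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\title{On the Girth of the Lazebnik--Ustimenko Graphs\\ in Odd Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
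\noindent
F\"uredi, Lazebnik, Seress, Ustimenko and Woldar conjectured in 1995 that the graph
$D(k,q)$ has girth $k+5$ for odd~$k$ and $q\geq4$. For even~$k$ the expected value is $k+4$.
In odd characteristic this has been known only for sparse families of parameters.
We prove it for all~$k$ if~$q$ is an odd square, and for all odd~$q$ above a
bound of size $k/2+O(\sqrt k)$. Small non-square~$q$ remain open.
The shortest cycles are obtained as products of elementary units in a skew-polynomial ring,
and the factors are read off from a divisor on a hyperelliptic curve.
\end{abstract}

\section{Introduction}

Explicit regular graphs with many edges and no short cycles have come mainly from two sources.
One is the arithmetic of quaternions, which gives the Ramanujan graphs of~\cite{LPS88}.
The other is a triangular system of equations over a finite field, which gives the graphs
$D(k,q)$ of Lazebnik and Ustimenko~\cite{LU95}.
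Their components have been the benchmark for this extremal problem since~\cite{LUW95}, and
they are also used in coding theory and cryptography; see the survey~\cite{LW26}.
The girth of $D(k,q)$ is at least $2m$, where $m=\lceil k/2\rceil+2$.
It was conjectured in~\cite{FLSUW95} for odd~$k$, and later for all~$k$, that this bound is
attained whenever $q\geq4$.

The work on the conjecture falls into two groups. Let~$p$ denote the characteristic.
The papers of the first group write down a cycle of length~$2m$ when~$m$ is related
to the field in a special way.
This was done in~\cite{FLSUW95} for $m\mid q-1$, in~\cite{CCT14} for~$m$ a power of~$p$,
and in~\cite{CCT16} for products of two such numbers.
Recently the values $m=(p^r+1)p^t$ were added in~\cite{ZCTX26}.

The papers of the second group analyze small~$k$, or make long cycles out of short ones.
Small cases are treated in~\cite{XCT22a}, and a doubling construction is given
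in~\cite{XCT22b}.
Very recently a proof of the conjecture in characteristic~$2$ has
appeared~\cite{Char2}.
In odd characteristic the results just listed cover, for each fixed~$q$, a set of
values~$k$ of density zero.
To our knowledge there is no odd~$q$ for which the conjecture has been proved for all~$k$.

Our starting point is an idea from the theory of cyclic convolutional codes.
Gluesing-Luerssen and Langfeld~\cite{GL03} consider a skew-polynomial ring $\Azs$ in
which~$\sigma$ moves a primitive idempotent~$\varepsilon$ of~$A$.
Then $z\varepsilon$ has square zero, so that $1+az\varepsilon$ is a unit.
By multiplying such elementary units along the orbit of~$\varepsilon$ they obtain units of any
prescribed degree, and from these they obtain codes with prescribed Forney indices.
For the smallest such ring, the same products describe the walks without backtracking in
$D(k,q)$. To close a walk one has to prescribe the lower coefficients of the
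product as well as its degree.

In this paper we will do so for odd~$q$ in the following two cases:
\begin{itemize}
\item[(a)] $q$ is a square and $k\geq2$ is arbitrary,
\item[(b)] $q>(1+\sqrt{m_0})^2$, where~$m_0$ is the largest divisor of~$m$ prime to~$p$.
\end{itemize}
By~(a) the conjecture is true in full over $\F_9,\F_{25},\F_{49},\F_{81},\ldots$, and by~(b)
it is true for each~$k$ and all but finitely many odd~$q$.
We do not obtain the whole conjecture.
For non-square~$q$ below the bound in~(b) we can only show that the girth is $(1+o(1))k$
as $k\to\infty$.

The paper is organized as follows.
Section~2 translates cycles into units, and units into a condition on the trace of a matrix
product.
In Section~3 we satisfy this condition with the help of a divisor on a hyperelliptic curve,
provided that~$m$ translates of the divisor are all non-special.
In Section~4 we find such a divisor over~$\F_{p^2}$ by means of Lang's theorem, which
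proves~(a). In Section~5 we find one by counting, which proves~(b).
Section~6 lists what remains open.

We close the introduction with the definition of the graphs.
Throughout, $\F=\F_q$ is a finite field of characteristic~$p$.

\begin{defi}\label{D-graph}
Let $k\geq2$. The vertices of the bipartite graph $D(k,q)$ are the {\em points\/}
$(\alpha_1,\ldots,\alpha_k)$ and the {\em lines\/} $[\beta_1,\ldots,\beta_k]$, each ranging
over a copy of~$\F^k$. A point and a line are adjacent if for $i=2,\ldots,k$
\begin{equation}\label{e-adj}
  \beta_i-\alpha_i=
  \begin{cases}
    \alpha_1\beta_{i-1}, &\text{if } i=2,3,\\
    \beta_1\alpha_{i-2}, &\text{if } i\geq4 \text{ and } i\equiv0,1 \pmod 4,\\
    \alpha_1\beta_{i-2}, &\text{if } i\geq4 \text{ and } i\equiv2,3 \pmod 4.
  \end{cases}
\end{equation}
We write $\gamma(k,q)$ for the girth of $D(k,q)$ and put $m(k):=\lceil k/2\rceil+2$.
\end{defi}

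These are the equations of~\cite{LU95} with the coordinates numbered consecutively.
Note that $2m(k)$ equals $k+5$ for odd~$k$ and $k+4$ for even~$k$.
The following is known from~\cite{LU95}, see also~\cite{LW26}.

\begin{theo}\label{T-lower}
The girth $\gamma(k,q)$ is nondecreasing in~$k$ and satisfies $\gamma(k,q)\geq2m(k)$.
\end{theo}

\begin{conj}[\cite{FLSUW95} for odd $k$, \cite{LW26} in general]\label{C-girth}
For all $k\geq2$ and $q\geq4$ one has $\gamma(k,q)=2m(k)$.
\end{conj}

\section{Cycles and Elementary Units}

In this section we will describe walks in $D(k,q)$ by units, and derive a sufficient
condition for a cycle of length~$2m$.
The coefficients of these units are, up to sign, the polynomials by which walks are described
in~\cite{CCT14,XCT22b}. The advantage of the ring is that determinant and trace become
available.

Let $A=\F\times\F$ with primitive idempotents $\ve1,\ve2$, and let~$\sigma$ be the
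automorphism that exchanges the two factors.
Multiplication in $\Azs$ is governed by $az=z\sigma(a)$ for $a\in A$.
For odd~$q$ this is the ring used in~\cite{GL03} for codes of length~$2$. Put
\[
   x:=z\ve1,\qquad y:=z\ve2 .
\]
Then $x^2=y^2=0$. Hence $1+ax$ and $1+ay$ are units for all $a\in\F$; they are elementary
units in the sense of~\cite[Lemma~3.6]{GL03}. Let~$U$ be the group they generate.

Denote by~$x_j$ and~$y_j$ the alternating words $xyx\cdots$ and $yxy\cdots$ of length~$j$.
They are equal to $z^j\ve1$ and $z^j\ve2$ in some order, and so form a basis of $z^jA$.
Every $u\in U$ can therefore be written uniquely as $u=1+\sum_\omega u[\omega]\,\omega$, where
$u[\omega]\in\F$ and~$\omega$ runs through the nonempty alternating words.

Let~$s$ be a commuting indeterminate. There is an $\F$-algebra homomorphism
$\rho:\Azs\rightarrow\F[s]^{2\times2}$ with
\[
  \rho(\ve1)=\begin{pmatrix}0&0\\0&1\end{pmatrix},\quad
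  \rho(x)=\begin{pmatrix}0&s\\0&0\end{pmatrix},\quad
  \rho(y)=\begin{pmatrix}0&0\\s&0\end{pmatrix}.
\]
It sends~$x_j$ and~$y_j$ to~$s^j$ times two different matrix units.
Thus $u\equiv1\pmod{z^m}$ if and only if $\rho(u)\equiv I\pmod{s^m}$.
Moreover, $\det\rho(u)=1$ for $u\in U$, and the coefficient of~$s^2$ in this identity gives
\begin{equation}\label{e-det}
   u[xy]+u[yx]=u[x]\,u[y].
\end{equation}

\begin{prop}\label{P-cycle}
Let $m\geq3$ and $2\leq k\leq 2m-4$. Suppose that there are $a_1,\ldots,a_{2m}\in\F^*$ with
\begin{equation}\label{e-word}
  (1+a_1x)(1+a_2y)\cdots(1+a_{2m-1}x)(1+a_{2m}y)\equiv1\pmod{z^m}.
\end{equation}
Then $\gamma(k,q)\leq2m$.
\end{prop}
\begin{proof}
We first attach an edge of $D(k,q)$ to each $u\in U$. Put
\[
  \alpha_1:=-u[y],\quad \beta_1:=u[x],\quad
  u':=u(1-\beta_1x),\quad u'':=u(1+\alpha_1y).
\]
Then $u'[x]=u''[y]=0$, so~\eqref{e-det} gives $u'[yx]=-u'[xy]$ and $u''[yx]=-u''[xy]$.
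For $2\leq i\leq k$ define
\[
  (\alpha_i,\beta_i):=
  \begin{cases}
     (u'[x_j],\,u''[x_j]),&\text{if } i=2j-2,\\
     (-u'[y_j],\,-u''[y_j]),&\text{if } i=2j-3.
  \end{cases}
\]
Comparing coefficients in $u'(1+\beta_1x)=u=u''(1-\alpha_1y)$, we obtain
\[
   u''[\omega x]-u'[\omega x]=\beta_1u'[\omega],\qquad
   u''[\omega y]-u'[\omega y]=\alpha_1u''[\omega]
\]
whenever $\omega x$, respectively $\omega y$, is alternating.
The second identity with $\omega=x$ and $\omega=yx$ is~\eqref{e-adj} for $i=2$ and $i=3$.
For $i\geq4$, deleting the last letter from the word belonging to~$i$ gives the word belonging
to $i-2$, and the deleted letter is~$x$ exactly if $i\equiv0,1\pmod4$.
Hence~\eqref{e-adj} holds for all~$i$, and the point $(\alpha)$ and the line $[\beta]$ form an
edge~$e(u)$. Since $k\leq2m-4$, only words of length less than~$m$ have been used.
So $e(u)$ depends only on~$u$ modulo~$z^m$.

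Now let $a\in\F^*$. Replacing~$u$ by $u(1+ax)$ changes neither~$u'$ nor~$\alpha_1$, but
adds~$a$ to~$\beta_1$. Thus $e(u)$ and $e(u(1+ax))$ are different edges with a common point.
In the same way $e(u)$ and $e(u(1+ay))$ are different edges with a common line.
The partial products of~\eqref{e-word} therefore give a closed walk of length~$2m$ without
backtracking. Such a walk contains a cycle of length at most~$2m$.
\end{proof}

\begin{rem}\label{R-degree}
The count of degrees in~\cite[Cor.~3.7]{GL03} shows what a solution of~\eqref{e-word} must look
like. An alternating product~$w$ of~$d$ nontrivial elementary units has degree exactly~$d$.
If~$d$ is even, its leading term is diagonal under~$\rho$, so that $\deg\tr\rho(w)=d$.
Suppose that $\rho(w)=I+s^mM$. From $\det\rho(w)=1$ we get $\tr M=-s^m\det M$ and
$\tr\rho(w)=2-s^{2m}\det M$. Hence $d\geq2m$, and equality forces $\det M$ to be a nonzero
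constant and $\tr M$ to be a monomial of degree~$m$.
\end{rem}

This suggests looking for the matrix~$M$ rather than for~$w$.

\begin{defi}\label{D-adm}
For $b\in\F^*$ put $T(b):=\begin{pmatrix}s&b\\1&0\end{pmatrix}$.
An integer $m\geq1$ is called {\em admissible over~$\F$\/} if there are
$b_1,\ldots,b_m\in\F^*$ such that $\tr\big(T(b_1)\cdots T(b_m)\big)=s^m$.
\end{defi}

\begin{lemma}\label{L-adm}
\begin{itemize}
\item[(1)] The numbers $1$ and $2$ are admissible over every field.
\item[(2)] If~$m$ is admissible over~$\F$, then so is~$pm$.
\item[(3)] If $k\geq2$ and $m(k)$ is admissible over~$\F_q$, then $\gamma(k,q)=2m(k)$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) We have $\tr T(1)=s$ and $\tr\big(T(1)T(-1)\big)=s^2$.
\\
(2) Repeat the sequence $p$ times and use $\tr(N^p)=(\tr N)^p$.
\\
(3) Let $m=m(k)$ and let $N=T(b_1)\cdots T(b_m)$ have trace~$s^m$.
Its determinant~$\delta$ is a nonzero constant, and by Cayley--Hamilton
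\begin{equation}\label{e-CH}
   N^2=s^mN-\delta I .
\end{equation}
Now $T(b)=\rho(1+x)\begin{pmatrix}0&b\\1&0\end{pmatrix}$.
Conjugating $\rho(1+x)$ by an invertible constant matrix gives $\rho(1+ax)$ if the matrix is
diagonal and $\rho(1+ay)$ if it is antidiagonal, in both cases with $a\neq0$.
Moving all constant matrices to the right, we thus obtain $N^2=\rho(w)\Delta$, where~$\Delta$ is
constant and~$w$ is a product as on the left of~\eqref{e-word}.
Setting $s=0$ in~\eqref{e-CH} shows that $\Delta=-\delta I$.
Hence $\rho(w)\equiv I\pmod{s^m}$. Since $k\leq2m-4$, the assertion follows from
Proposition~\ref{P-cycle} and Theorem~\ref{T-lower}.
\end{proof}

\begin{exa}\label{E-four}
For $m=4$ the trace is $s^4+(b_1+b_2+b_3+b_4)s^2+b_1b_3+b_2b_4$.
Over~$\F_3$ the middle coefficient vanishes only if two of the~$b_j$ equal~$1$ and two
equal~$-1$. Then $b_1b_3=b_2b_4$, and the constant term is nonzero.
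So~$4$ is not admissible over~$\F_3$, in agreement with the value $\gamma(4,3)=12$
from~\cite{XCT22a}. Over~$\F_9$ one may take $(1,\theta,-1,-\theta)$, where $\theta^2=-1$.
\end{exa}

\section{Elementary Units from Divisors}

From now on~$p$ is odd. By Lemma~\ref{L-adm} it remains to decide admissibility for
$m\geq3$ with $p\nmid m$, and we fix such an~$m$.
In this section we will obtain the numbers~$b_j$ from a divisor on a curve.
The method is the classical construction of periodic difference operators from line bundles,
due to Krichever and to van Moerbeke and Mumford; see~\cite{Mu78,MM79}.
We give the details, because we need to know exactly when all~$b_j$ are defined and nonzero.
For the general theory of curves we refer to~\cite{St09}. As usual, $\cL(D)$ is the
Riemann--Roch space of a divisor~$D$, its dimension is~$\ell(D)$, and~$\sim$ is linear
equivalence.

Choose $c\in\F_p$ such that
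\begin{equation}\label{e-c}
   \text{$c$ is a nonzero square in $\F_p$ and $c+1$ is a non-square in $\F_p$.}
\end{equation}
For instance, $c+1$ may be the least positive quadratic non-residue.
Let $e\in\{0,1\}$ be the parity of~$m$ and put $n:=(m+e)/2$.
Let~$C$ be the smooth projective curve over~$\F_p$ with affine equation
\[
   v^2=t^e(t^m+c),
\]
and let~$\iota$ be the involution $(t,v)\mapsto(t,-v)$.
The right hand side is monic and squarefree of degree~$2n$.
So~$C$ has genus $g=n-1\geq1$, and it has two $\F_p$-rational points $\infty_+,\infty_-$ at
which $v/t^n$ takes the values~$1$ and~$-1$. At both, $1/t$ is a local parameter.

If~$m$ is even, let $O_0,O_1$ be the two points $(0,\pm\sqrt c)$.
If~$m$ is odd, let $O_0=O_1=(0,0)$.
These points are $\F_p$-rational. We extend the notation by $O_{i+2}=O_i$, and have
\[
   \dv(t)=O_0+O_1-\infty_+-\infty_- .
\]
Finally, we define $\F_p$-rational divisors of degree zero by
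\[
   E_0:=0,\qquad E_{i+1}:=E_i+\infty_+-O_i\quad(i\geq0).
\]

\begin{lemma}\label{L-kappa}
The function $\kappa:=\frac12t^{n-e}(t^n+v)$ satisfies
$\kappa^2-t^m\kappa-\frac c4t^m=0$, and $\kappa/t^m$ has the value~$1$ at~$\infty_+$.
For all $i\geq0$,
\begin{equation}\label{e-E}
   E_{i+2}=E_i+\infty_+-\infty_--\dv(t),\qquad E_{i+m}=E_i-\dv(\kappa).
\end{equation}
\end{lemma}
\begin{proof}
The value at~$\infty_+$ is clear, since $2n-e=m$.
The conjugate $\bar\kappa=\kappa\circ\iota$ satisfies $\kappa+\bar\kappa=t^m$ and
$\kappa\bar\kappa=-\frac c4t^m$, which gives the quadratic equation.
It also shows that~$\kappa$ has neither a zero nor a pole at~$\infty_-$, and that all zeros
of~$\kappa$ lie over $t=0$. The only pole is~$\infty_+$, and it has order~$m$.
For odd~$m$ it follows that $\dv(\kappa)=mO_0-m\infty_+$.
For even~$m$ the factor $t^n+v$ does not vanish at~$O_0$ or~$O_1$, so
$\dv(\kappa)=\frac m2(O_0+O_1)-m\infty_+$.
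In both cases $\dv(\kappa)=O_i+\ldots+O_{i+m-1}-m\infty_+$ for every~$i$.
This is the second identity in~\eqref{e-E}. The first one follows from the formula
for~$\dv(t)$.
\end{proof}

\begin{defi}\label{D-tns}
A divisor~$G$ on~$C$ of degree $g-1$ is called {\em totally non-special\/} if
$\ell(G+E_i)=0$ for $i=0,\ldots,m-1$.
\end{defi}
By~\eqref{e-E} the condition then holds for all $i\geq0$.

\begin{theo}\label{T-divisor}
If~$C$ has a totally non-special divisor that is rational over~$\F$, then~$m$ is admissible
over~$\F$.
\end{theo}
\begin{proof}
Let~$G$ be such a divisor and put $G_i:=G+E_i$. All spaces below are taken over~$\F$.
Since $\deg G_i=g-1$ and $\ell(G_i)=0$, Riemann--Roch gives $\ell(G_i+\infty_+)=1$.
Let~$d$ be the coefficient of~$\infty_+$ in~$G$, so that its coefficient in~$G_i$ is $d+i$.
A generator~$\psi_i$ of $\cL(G_i+\infty_+)$ does not lie in~$\cL(G_i)$, and hence has order
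exactly $-(d+i+1)$ at~$\infty_+$. We normalize it such that $\psi_i/t^{d+i+1}$ has the value~$1$
there.

By the definition of~$E_{i+1}$ and by~\eqref{e-E},
\begin{equation}\label{e-spaces}
   \psi_{i+1}\in\cL(G_i+2\infty_+-O_i),\qquad
   \psi_{i+2}/t\in\cL(G_i+2\infty_+-\infty_-).
\end{equation}
Both functions have the leading term $t^{d+i+2}$ at~$\infty_+$.
Their difference therefore lies in $\cL(G_i+\infty_+)$, and there is $b_i\in\F$ with
\begin{equation}\label{e-rec}
   \psi_{i+2}=t\psi_{i+1}+b_it\psi_i .
\end{equation}
Suppose that $b_i=0$. Then $\psi_{i+1}$ lies in both spaces in~\eqref{e-spaces}.
As $O_i\neq\infty_-$, their intersection is the space of the divisor
\[
   G_i+2\infty_+-O_i-\infty_-=G_{i+1}+\infty_+-\infty_-\sim G_{i+3}.
\]
This space is zero, a contradiction. Hence all~$b_i$ are nonzero.

By Lemma~\ref{L-kappa} the function $\kappa\psi_i$ lies in $\cL(G_{i+m}+\infty_+)$ and is
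normalized. Thus $\psi_{i+m}=\kappa\psi_i$.
Now adjoin to the function field an element~$s$ with $s^2=t$, and put $\phi_i:=\psi_i/s^i$ and
$\lambda:=\kappa/s^m$. Then~\eqref{e-rec} reads $\phi_{i+2}=s\phi_{i+1}+b_i\phi_i$, and the
matrix $N:=T(b_{m-1})\cdots T(b_0)$ satisfies
\[
   N\begin{pmatrix}\phi_1\\ \phi_0\end{pmatrix}
   =\begin{pmatrix}\phi_{m+1}\\ \phi_m\end{pmatrix}
   =\lambda\begin{pmatrix}\phi_1\\ \phi_0\end{pmatrix}.
\]
So~$\lambda$ is an eigenvalue of~$N$. By Lemma~\ref{L-kappa} it is a root of
$X^2-s^mX-c/4$. This polynomial is irreducible over~$\F(s)$, because its discriminant
$s^{2m}+c$ is squarefree and not constant.
Hence it is the characteristic polynomial of~$N$, and $\tr N=s^m$.
\end{proof}

\section{Fields of Square Order}

We keep the notation of Section~3.
For large~$m$ one should expect few divisors to be totally non-special, since~$m$ conditions
have to be met at once.
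In this section we will exhibit a set of divisor classes that is invariant under translation by
all~$E_i$ and contains no effective class.
It is defined by an equation for the Frobenius map.
That an equation of this kind can force non-speciality is the idea behind Drinfeld's vanishing
lemma~\cite{Dr77}, see also~\cite{Mu78}. Our version rests on a parity argument for
hyperelliptic curves.

We work over the algebraic closure~$\bar\F_p$, and write~$\tau$ for the action of the $p$-th
power map on points, divisors and divisor classes of~$C$. Put
\[
   P:=(1,\sqrt{1+c}\,),\qquad
   Q:=\begin{cases}(0,0),&\text{if $m$ is odd},\\
        (-1,\sqrt{1+c}\,),&\text{if $m$ is even}.\end{cases}
\]
These are points of~$C$, and~\eqref{e-c} yields
\begin{equation}\label{e-PQ}
   P^\tau=\iota P\neq P,\qquad Q^\tau=\iota Q,\qquad Q\notin\{P,\iota P\}.
\end{equation}

\begin{lemma}\label{L-vanish}
Let~$D$ be a divisor of degree $g-1$ such that $D^\tau-D\sim P-Q$. Then $\ell(D)=0$.
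\end{lemma}
\begin{proof}
Suppose that $D\sim B$ for an effective divisor~$B$.
Then $B^\tau+Q$ and $B+P$ are linearly equivalent effective divisors of degree~$g$. Hence
\[
   B^\tau+Q-B-P=\dv(f)
\]
for a function~$f$ with at most~$g$ poles.
We claim that $f\in\bar\F_p(t)$. Otherwise~$t$ and~$f$ generate the function field.
Riemann's inequality~\cite[Cor.~3.11.4]{St09} then bounds the genus by
$(\deg t-1)(\deg f-1)\leq g-1$, which is absurd.
It follows that $\dv(f)$ is invariant under~$\iota$.

Let~$\mu$ and~$\nu$ be the multiplicities of~$P$ and~$\iota P$ in~$B$.
Since~$\tau$ exchanges these two points, their multiplicities in~$B^\tau$ are~$\nu$ and~$\mu$.
By~\eqref{e-PQ}, the multiplicity of $\dv(f)$ is thus $\nu-\mu-1$ at~$P$ and $\mu-\nu$
at~$\iota P$. These two integers have different parity, contradicting the invariance.
\end{proof}

\begin{lemma}\label{L-Lang}
There is an $\F_{p^2}$-rational divisor~$G$ of degree $g-1$ such that $G^\tau-G\sim P-Q$.
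\end{lemma}
\begin{proof}
Let~$J$ be the Jacobian of~$C$. By Lang's theorem~\cite{La56} the map $\xi\mapsto\xi^\tau-\xi$
is surjective on the $\bar\F_p$-points of any connected commutative algebraic group
over~$\F_p$. Choose $\xi\in J(\bar\F_p)$ such that $\xi^\tau-\xi$ is the class of $P-Q$.
Then $\xi^{\tau^2}-\xi$ is the class of
\[
   P+P^\tau-Q-Q^\tau=(P+\iota P)-(Q+\iota Q)=\dv\Big(\frac{t-1}{t-t(Q)}\Big).
\]
Hence $\xi\in J(\F_{p^2})$. As~$C$ has a rational point, $\xi$ is the class of an
$\F_{p^2}$-rational divisor. Adding $(g-1)\infty_+$ to this divisor gives~$G$.
\end{proof}

Putting these results together we arrive at case~(a) of the introduction.

\begin{theo}\label{T-square}
Let~$q$ be an even power of an odd prime. Then for every $k\geq2$ the graph $D(k,q)$ has girth
$k+5$ if~$k$ is odd and girth $k+4$ if~$k$ is even.
\end{theo}
\begin{proof}
Let $m\geq3$ be prime to~$p$ and let~$G$ be as in Lemma~\ref{L-Lang}.
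The divisors~$E_i$ are fixed by~$\tau$, so each $G+E_i$ satisfies the hypothesis of
Lemma~\ref{L-vanish}. Thus~$G$ is totally non-special.
It is rational over $\F_{p^2}\subseteq\F_q$, and Theorem~\ref{T-divisor} shows that~$m$ is
admissible over~$\F_q$.
By parts~(1) and~(2) of Lemma~\ref{L-adm} every positive integer is then admissible
over~$\F_q$, and part~(3) completes the proof.
\end{proof}

\begin{exa}\label{E-four2}
Let us return to Example~\ref{E-four}, where $p=3$ and $m=4$. Here $c=1$, and~$C$ is the curve
$v^2=t^4+1$ of genus~$1$. Its only $\F_3$-rational points are $\infty_\pm,O_0,O_1$.
So there are four $\F_3$-rational classes of degree zero, and these are the classes of
$E_0,\ldots,E_3$. None of them is totally non-special.
The solutions of $\xi^\tau-\xi=[P-Q]$ form a nontrivial coset of this group of order four
in~$J(\F_9)$, and all four of them are totally non-special.
\end{exa}

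\section{Fields of Arbitrary Odd Order}

If~$q$ is not a square, the divisor of Lemma~\ref{L-Lang} is not available over~$\F_q$.
In this section we will instead count the classes that fail to be totally non-special.
The estimate needed is due to Niederreiter and Xing~\cite[Sec.~5.3]{NX01}, and it has been
used in~\cite{BL06} to produce a single non-special divisor. We include its short proof.

\begin{lemma}\label{L-count}
Consider a smooth, projective, geometrically irreducible curve of genus $g\geq1$ over~$\F_q$.
Let~$h$ be its class number and~$A_j$ the number of its effective $\F_q$-rational divisors of
degree~$j$. Then $A_{g-1}\leq h/(\sqrt q-1)^2$.
\end{lemma}
\begin{proof}
Summing $(q^{\ell(D)}-1)/(q-1)$ over the~$h$ classes of degree $j\geq g$ and applying
Riemann--Roch gives
\[
   A_j=q^{j+1-g}A_{2g-2-j}+h\,\frac{q^{j+1-g}-1}{q-1}.
\]
Hence the zeta function $Z(X)=\sum_jA_jX^j$ is the rational function
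\[
   Z(X)=\sum_{j=0}^{g-1}A_jX^j+\sum_{j=0}^{g-2}q^{g-1-j}A_jX^{2g-2-j}
        +\frac{hX^g}{(1-X)(1-qX)} .
\]
By Weil's theorem the polynomial $(1-X)(1-qX)Z(X)$ has no zero with $|X|<q^{-1/2}$.
It equals~$1$ at $X=0$, so it is nonnegative at $X=q^{-1/2}$. This means that
$Z(q^{-1/2})\leq0$. At $X=q^{-1/2}$ all terms of the two sums are nonnegative, and the last
summand equals $-hX^{g-1}/(\sqrt q-1)^2$. Keeping only the term $A_{g-1}X^{g-1}$ of the sums
gives the assertion.
\end{proof}

This leads to case~(b) of the introduction.

\begin{theo}\label{T-large}
Let~$q$ be a power of an odd prime~$p$, let $k\geq2$, and let~$m_0$ be the largest divisor
of $m(k)$ that is prime to~$p$. If $q>(1+\sqrt{m_0})^2$, then $D(k,q)$ has girth $2m(k)$.
\end{theo}
\begin{proof}
By Lemma~\ref{L-adm} it suffices to show that~$m_0$ is admissible over~$\F_q$, and we may assume
$m_0\geq3$. Consider the curve~$C$ of Section~3 for $m=m_0$, now over~$\F_q$.
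It has~$h$ classes~$[G]$ of degree $g-1$. For each~$i$, at most $A_{g-1}$ of them satisfy
$\ell(G+E_i)>0$. By Lemma~\ref{L-count} the number of classes that are not totally non-special
is thus at most
\[
   m_0A_{g-1}\leq\frac{m_0}{(\sqrt q-1)^2}\,h<h .
\]
So Theorem~\ref{T-divisor} applies.
\end{proof}

\begin{exa}
Let $k=9$ or $k=10$, so that $m(k)=7$. The families quoted in the introduction cover an
odd~$q$ only if $q\equiv1\pmod7$ or $p=7$.
Since $(1+\sqrt7)^2<14$, Theorem~\ref{T-large} gives girth~$14$ for all odd $q\geq17$ and for
$q=7$. Theorem~\ref{T-square} adds $q=9$.
Of the odd values $q\geq5$, only $5$, $11$ and~$13$ are not covered by the two theorems.
\end{exa}

For the remaining fields we can determine the girth asymptotically.
The upper bounds stated in~\cite{XCT22b} have the form $(\vartheta_q+o(1))k$ with
$\vartheta_q>1$. The following is a simple consequence of the doubling construction of that
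paper, which does not seem to have been noted.

\begin{prop}\label{P-asym}
For every odd prime power~$q$ one has $\gamma(k,q)/k\rightarrow1$ as $k\rightarrow\infty$.
\end{prop}
\begin{proof}
It is shown in~\cite[Thm.~2]{XCT22b} that $\gamma(2j,q)\leq2d$ implies $\gamma(4j+3,q)\leq4d$
for all $j\geq1$ and $d\geq3$. By Lemma~\ref{L-adm} we have $\gamma(2p^r-4,q)=2p^r$ for
$r\geq1$. Induction on~$a$ and monotonicity in~$k$ therefore give
\[
   \gamma\big(2^a(p^r-1)-2,\,q\big)\leq2^ap^r\qquad\text{for all }a,r\geq1 .
\]
Fix $0<\eta<1$. Since $\log_2p$ is irrational, there is a finite set of exponents~$r$ with
$p^{-r}<\eta$ such that the numbers $r\log_2p$ meet every interval of length~$\eta$ modulo~$1$.
Put $Y:=(k+2)/(1-\eta)$. For large~$k$ we can choose such an~$r$ and an $a\geq1$ with
$Y\leq2^ap^r\leq2^\eta Y$. Then $2^a(p^r-1)-2\geq k$, and so $\gamma(k,q)\leq2^\eta Y$.
As~$\eta$ was arbitrary, the assertion follows with Theorem~\ref{T-lower}.
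\end{proof}

\section{Open Problems}

Together with~\cite{Char2}, our results reduce the conjecture of~\cite{FLSUW95} to odd
non-square~$q$ with $q\leq(1+\sqrt{m_0})^2$.
By Lemma~\ref{L-adm} it would be enough to show that every~$m$ is admissible over~$\F_p$ for
$p\geq5$, and over~$\F_{3^r}$ for odd primes~$r$.
The argument of Section~4 needs a field automorphism of order two that exchanges~$P$
and~$\iota P$, and we do not know a substitute for it over a prime field.
Example~\ref{E-four} shows that any substitute has to fail for $q=3$.

A more modest aim is to lower the bound in Theorem~\ref{T-large} to $q>m^{1-\eta}$ for some
$\eta>0$. Our count ignores that a divisor class may violate several of the~$m$ conditions
at once, and one would have to estimate these overlaps.
It would also be of interest to replace the error term $o(k)$ in Proposition~\ref{P-asym} by
a constant depending on~$q$.
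Finally, our proofs establish the existence of shortest cycles without listing them.
A closed formula for the numbers~$b_j$ that arise from Lemma~\ref{L-Lang} would make
Theorem~\ref{T-square} explicit.

\begin{thebibliography}{99}

\bibitem{BL06}
S.~Ballet and D.~Le~Brigand.
On the existence of non-special divisors of degree $g$ and $g-1$ in algebraic function fields
over $\F_q$. {\em J. Number Theory}, 116:293--310, 2006.

\bibitem{CCT14}
X.~Cheng, W.~Chen, and Y.~Tang.
On the girth of the bipartite graph $D(k,q)$.
{\em Discrete Math.}, 335:25--34, 2014.

\bibitem{CCT16}
X.~Cheng, W.~Chen, and Y.~Tang.
On the conjecture for the girth of the bipartite graph $D(k,q)$.
{\em Discrete Math.}, 339:2384--2392, 2016.

\bibitem{Dr77}
V.~G. Drinfeld.
Commutative subrings of certain noncommutative rings.
{\em Funct. Anal. Appl.}, 11:9--12, 1977.

\bibitem{FLSUW95}
Z.~F\"uredi, F.~Lazebnik, \'A.~Seress, V.~A. Ustimenko, and A.~J. Woldar.
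Graphs of prescribed girth and bi-degree.
{\em J. Combin. Theory Ser.~B}, 64:228--239, 1995.

\bibitem{GL03}
H.~Gluesing-Luerssen and B.~Langfeld.
On the parameters of convolutional codes with cyclic structure.
arXiv preprint, December 2003.

\bibitem{La56}
S.~Lang.
Algebraic groups over finite fields.
{\em Amer. J. Math.}, 78:555--563, 1956.

\bibitem{LU95}
F.~Lazebnik and V.~A. Ustimenko.
Explicit construction of graphs with an arbitrary large girth and of large size.
{\em Discrete Appl. Math.}, 60:275--284, 1995.

\bibitem{LUW95}
F.~Lazebnik, V.~A. Ustimenko, and A.~J. Woldar.
A new series of dense graphs of high girth.
{\em Bull. Amer. Math. Soc.}, 32:73--79, 1995.

\bibitem{LW26}
F.~Lazebnik and Y.~Wang.
Some families of graphs, hypergraphs and digraphs defined by triangular systems of polynomial
equations. {\em Electron. J. Combin.}, Dynamic Survey DS28, 2026. See also arXiv:2503.07915.

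\bibitem{LPS88}
A.~Lubotzky, R.~Phillips, and P.~Sarnak.
Ramanujan graphs.
{\em Combinatorica}, 8:261--277, 1988.

\bibitem{MM79}
P.~van Moerbeke and D.~Mumford.
The spectrum of difference operators and algebraic curves.
{\em Acta Math.}, 143:93--154, 1979.

\bibitem{Mu78}
D.~Mumford.
An algebro-geometric construction of commuting operators and of solutions to the Toda lattice
equation, Korteweg--de Vries equation and related non-linear equations.
In {\em Proc. Int. Symp. on Algebraic Geometry (Kyoto, 1977)}, pages 115--153. Kinokuniya, 1978.

\bibitem{NX01}
H.~Niederreiter and C.~Xing.
{\em Rational Points on Curves over Finite Fields}.
Cambridge University Press, 2001.

\bibitem{Char2}
{\em Proof of the girth conjecture for $D(k,q)$ in characteristic~2}.
Preprint, arXiv:2612.15984, 2026.

\bibitem{St09}
H.~Stichtenoth.
{\em Algebraic Function Fields and Codes}.
Springer, second edition, 2009.

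\bibitem{XCT22a}
M.~Xu, X.~Cheng, and Y.~Tang.
On the girth cycles of the bipartite graph $D(k,q)$.
arXiv:2207.12752, 2022.

\bibitem{XCT22b}
M.~Xu, X.~Cheng, and Y.~Tang.
Girth of the algebraic bipartite graph $D(k,q)$.
arXiv:2209.01896, 2022.

\bibitem{ZCTX26}
C.~Zhang, X.~Cheng, Y.~Tang, and M.~Xu.
On the algebraic bipartite graphs $D(4s,q)$.
arXiv:2611.16470, 2026.

\end{thebibliography}
\end{document}
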